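\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Embedded Weingarten tori]{A short proof of Brendle's theorem on embedded Weingarten tori in $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Brendle's theorem that embedded Weingarten tori in $S^3$ are rotationally symmetric, under his structure conditions. Comparing the torus with its mirror image replaces the computation of the Hessian of a two-point function. The Gauss equation in divergence form replaces both the Simons-type identities and the complex-analytic study of umbilics.
\end{abstract}
\maketitle

\section{Introduction}

\begin{theorem}[Brendle \cite{B}]\label{main}
Let $\psi\in C^2(\mathbb R)$ be an even function such that, for $s>0$,
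\begin{equation}\label{H}
0\le s\psi'(s)<\min\{\psi(s),s\},\qquad 0\le s\psi''(s)\le 1-\psi'(s)^2 .
\end{equation}
Let $\Sigma\subset S^3$ be a smooth embedded torus whose principal curvatures $\lambda_1\ge\lambda_2$ satisfy $\lambda_1+\lambda_2=\psi(\lambda_1-\lambda_2)$. Then there is a matrix $Q\in\mathfrak{so}(4)$ of rank $2$ such that $Qx\in T_x\Sigma$ for all $x\in\Sigma$.
\end{theorem}

In \cite{B} the conditions \eqref{H} are written for $s\ge0$. The strict inequality cannot hold at $s=0$, so we impose them only for $s>0$.

\subsection*{Previous results}
Brendle \cite{BL} proved Lawson's conjecture on embedded minimal tori by applying the maximum principle to a two-point function, building on the noncollapsing argument of Andrews \cite{A}. Andrews and Li \cite{AL} extended the method to constant mean curvature. Andrews, Huang and Li \cite{AHL} applied it to linear relations between the principal curvatures in higher dimensions. There are other approaches for constant mean curvature, by integrable systems \cite{HKS}, and for minimal tori, by spinors \cite{Z}.

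For Theorem \ref{main} itself, the only earlier proof I know is the one in \cite{B}. It has four parts.
\begin{enumerate}
\item[(a)] Umbilics are excluded following Bryant \cite{Br}. This uses uniformization, a theorem on the zeros of solutions of Beltrami-type equations, and an index count.
\item[(b)] The $xx$, $xy$ and $yy$ second derivatives of a two-point function are evaluated at a zero minimum.
\item[(c)] Simons-type identities are derived for $\lambda_1$ and $\lambda_2$ and combined into a barrier inequality. Together with (b), this shows that the inscribed radius equals the curvature radius.
\item[(d)] A Killing field is constructed on $\Sigma$, extended to $S^3$, and shown to have rank $2$.
\end{enumerate}

\subsection*{What is new}
The contribution of this note is a simpler replacement for (a), (b) and (c).
\begin{itemize}
\item Umbilics are excluded by one integration by parts and the Cauchy--Schwarz inequality (Lemma \ref{umb}). No complex structure, elliptic theory or index theorem is needed.
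\item When an inscribed ball touches $\Sigma$ twice, we write the mirror image of $\Sigma$ as a graph over $\Sigma$. A one-line identity then takes the place of the three computations in (b). It reduces the problem to a function of one point, namely a linear coordinate of a map $C\colon\Sigma\to\mathbb R^4$ (Lemma \ref{mirror}).
\item The required inequality for this function comes directly from the moving frame equations (Lemma \ref{local}). We need no Simons identity and no formula for the Hessian of an eigenvalue.
\end{itemize}
Besides calculus and the structure equations of a surface, we use only that a torus has a global frame and that an embedded torus separates $S^3$.

From \cite{B} we keep the intermediate goal \eqref{sharp}, the choice of the function $\Phi$, the way normals are matched at two contact points, and the use of the convexity of $\psi$. Comparing a surface with its mirror image is Alexandrov's idea \cite{Al}. In place of (d) we use the constant plane argument of Andrews and Li \cite[\S4]{AL}. Every step is proved below.

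\section{The structure equations}

Let $x\in\mathbb R^4$ be the position vector of $\Sigma$, let $\nu$ be the unit normal in $S^3$, and let $h(v,w)=\ip{d\nu(v)}{w}$ be the second fundamental form. Put
\[
s=\lambda_1-\lambda_2,\qquad \beta_1=\tfrac12\big(1-\psi'(s)\big),\qquad \beta_2=\tfrac12\big(1+\psi'(s)\big).
\]
By \eqref{H} and $\psi'(0)=0$, the $\beta_i$ are positive continuous functions on $\Sigma$ with sum $1$. The function $s$ is a constant multiple of the norm of the trace-free part of $h$. So it is Lipschitz on $\Sigma$ and smooth on $\{s>0\}$. On that set the Weingarten relation gives
\begin{equation}\label{dl}
d\lambda_1=\beta_2\,ds,\qquad d\lambda_2=-\beta_1\,ds .
\end{equation}

For any local orthonormal frame $e_1,e_2$, let $D_i$ denote the derivative along $e_i$ of a function with values in $\mathbb R$ or $\mathbb R^4$, and put
\[
W=W_1e_1+W_2e_2=\nabla_{e_1}e_1+\nabla_{e_2}e_2 .
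\]
Thus $W_1,W_2$ are the connection coefficients and $\dv e_i=-W_i$. The Gauss equation takes the classical form
\begin{equation}\label{gauss}
1+\lambda_1\lambda_2=D_1W_1+D_2W_2-W_1^2-W_2^2=\dv W .
\end{equation}

From now on $e_1,e_2$ is a local principal frame on $\{s>0\}$. It is unique up to signs, so $W$ is well defined on all of $\{s>0\}$. For $\{i,j\}=\{1,2\}$ we have
\begin{equation}\label{frame}
\begin{aligned}
D_ix&=e_i, &\qquad D_ie_i&=W_je_j-\lambda_i\nu-x,\\
D_i\nu&=\lambda_ie_i, & D_ie_j&=-W_je_i .
\end{aligned}
\end{equation}
The Codazzi equations are $D_1\lambda_2=-sW_1$ and $D_2\lambda_1=sW_2$. By \eqref{dl} they become
\begin{equation}\label{cod}
W_i=\beta_i\,D_i\log s\qquad(i=1,2).
\end{equation}

\section{There are no umbilics}

\begin{lemma}\label{umb}
We have $s>0$ everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
Applying \eqref{gauss} to a global orthonormal frame of the torus gives a smooth vector field $V$ on $\Sigma$ with $\dv V=1+\lambda_1\lambda_2$. A divergence cannot be positive everywhere, so $s\not\equiv0$.

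For $\varepsilon>0$ let $w=\max\{\log(s/\varepsilon),0\}$. This function is Lipschitz and has compact support in $\{s>0\}$, where $\dv W=\dv V$. Choose $c>0$ with $\beta_1,\beta_2\ge c$. By \eqref{cod} and integration by parts,
\[
c\int_\Sigma|\nabla w|^2\le\int_{\{s>0\}}\ip{W}{\nabla w}=\int_\Sigma\ip{V}{\nabla w}.
\]
Hence $\|\nabla w\|_{L^2}\le c^{-1}\|V\|_{L^2}$ for every $\varepsilon$.

Suppose that $s$ has a zero. We use the standard estimate showing that points have zero capacity. Take geodesic polar coordinates $(r,\vartheta)$ about a boundary point of $\{s>0\}$. Then $s\le Lr$ for some $L$, and $s\ge\delta>0$ on some arc $\{r=R,\ \vartheta\in I\}$ of a small circle. Let $\varepsilon<\delta$. On each ray with $\vartheta\in I$ we have $w=0$ at $r=\varepsilon/L$ and $w\ge\log(\delta/\varepsilon)$ at $r=R$. By Cauchy--Schwarz,
\[
\int_{\varepsilon/L}^R(\partial_rw)^2\,r\,dr\ \ge\ \frac{\log^2(\delta/\varepsilon)}{\log(LR/\varepsilon)} .
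\]
Integrating over $I$ shows that $\|\nabla w\|_{L^2}\to\infty$ as $\varepsilon\to0$, a contradiction.
\end{proof}

\section{Two opposite inequalities}

Fix a constant $t>0$ and define smooth functions on $\Sigma$ by
\[
\Phi=\lambda_1+ts,\qquad C=\Phi\,x-\nu .
\]
For $p\in\Sigma$, the set
\[
B_p=\{z\in S^3:\ip{C(p)}{p-z}<0\}
\]
is an open geodesic ball with centre $C(p)/|C(p)|$. Its boundary passes through $p$, with outward normal $\nu(p)$ there. For a function $u$ on $\Sigma$ we write $u_{ii}=\nabla^2u(e_i,e_i)$.

\begin{lemma}\label{mirror}
Suppose that $\ip{C(x)}{x-y}\ge0$ for all $x,y\in\Sigma$, with equality at a pair $(p,q)$ with $p\ne q$. Let $E=p-q$ and $u=\ip{C}{E}$. Then $\ip pE>0$, and at $p$ we have
\[
u=0,\qquad du=0,\qquad \beta_1u_{11}+\beta_2u_{22}\ge0 .
\]
\end{lemma}

\begin{proof}
We have $u(p)=0$ and $\ip pE=\frac12|E|^2>0$. The reflection in $E^\perp$ is
\[
\tau z=z-\frac{\ip zE}{\ip pE}\,E .
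\]
It exchanges $p$ and $q$. It also fixes $C(p)$, so it preserves $B_p$. The ball $B_p$ is connected and disjoint from $\Sigma$. It therefore lies in the component of $S^3\setminus\Sigma$ whose outward normal is $\nu$. As $q\in\partial B_p$, the outward normal of $B_p$ at $q$ is $\nu(q)$. Hence $\tau\nu(q)=\nu(p)$.

So the mirror image $\tau\Sigma$ is tangent to $\Sigma$ at $p$, with the same normal. Near $p$ it is a normal graph
\[
z(x)=\cos f(x)\,x-\sin f(x)\,\nu(x),\qquad f(p)=0,\quad df(p)=0 .
\]
Since $\tau z(x)\in\Sigma$, the hypothesis gives
\[
0\le\ip{C}{x-\tau z}=\frac{\ip zE}{\ip pE}\,u-\sin f+\Phi\,(1-\cos f).
\]
Equality holds at $p$, where the coefficient of $u$ equals $1$. Thus $du=0$ and $\nabla^2u\ge\nabla^2f$ at $p$.

The second fundamental form of the graph at $p$ is $h+\nabla^2f$, and its eigenvalues are $\lambda_1(q),\lambda_2(q)$. The diagonal entries of a symmetric matrix lie between its eigenvalues. So, writing $s=s(p)$, we have $|s+f_{11}-f_{22}|\le s(q)$. Since $\psi$ is even and convex,
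\begin{align*}
\psi(s)+f_{11}+f_{22}=\psi(s(q))&\ge\psi(s+f_{11}-f_{22})\\
&\ge\psi(s)+\psi'(s)\,(f_{11}-f_{22}).
\end{align*}
This says that $\beta_1f_{11}+\beta_2f_{22}\ge0$, and the lemma follows.
\end{proof}

The second inequality is purely local.

\begin{lemma}\label{local}
Let $p\in\Sigma$ and $E\in\mathbb R^4$ satisfy $\ip pE>0$, and let $u=\ip CE$. If $u=0$ and $du=0$ at $p$, then $\beta_1u_{11}+\beta_2u_{22}<0$ at $p$.
\end{lemma}

\begin{proof}
Put $m=(t+\beta_2)s$ and $\theta_i=\beta_i(\Phi-\lambda_i)/m$. Explicitly,
\[
\theta_1=\frac{t\beta_1}{t+\beta_2},\qquad \theta_2=\frac{(1+t)\beta_2}{t+\beta_2}.
\]
These are positive functions of $s$ with $\theta_1+\theta_2=1$ and $\theta_1<\beta_1$. Let $\gamma=s\,d\theta_2/ds$. Since $4\beta_1\beta_2=1-\psi'^2$, we have
\[
\gamma=\frac{t(1+t)}{(t+\beta_2)^2}\,\frac{s\psi''}{2}=2\theta_1\theta_2\,\frac{s\psi''}{1-\psi'^2}.
\]
So \eqref{H} and \eqref{cod} give
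\begin{equation}\label{gamma}
0\le\gamma\le2\beta_1\theta_2,\qquad D_1\theta_1=-\frac{\gamma}{\beta_1}W_1,\qquad D_2\theta_2=\frac{\gamma}{\beta_2}W_2 .
\end{equation}

Next, $D_iC=(D_i\Phi)x+(\Phi-\lambda_i)e_i$ and $d\Phi=(t+\beta_2)\,ds$. By \eqref{cod},
\[
\beta_iD_iC=mX_i,\qquad\text{where } X_i=W_i\,x+\theta_i\,e_i .
\]
Scale $E$ so that $\ip pE=1$. Since $u=0$ and $du=0$ at $p$, we have at that point
\begin{equation}\label{atp}
\ip\nu E=\Phi,\qquad \ip{e_i}E=-\frac{W_i}{\theta_i},\qquad \beta_iu_{ii}=m\,\ip{D_iX_i}{E}.
\end{equation}
By the frame equations \eqref{frame} and the Gauss equation \eqref{gauss},
\begin{align*}
D_1X_1+D_2X_2={}&(\lambda_1\lambda_2+W_1^2+W_2^2)\,x-(\theta_1\lambda_1+\theta_2\lambda_2)\,\nu\\
&+\big((1+\theta_2)W_1+D_1\theta_1\big)e_1+\big((1+\theta_1)W_2+D_2\theta_2\big)e_2 .
\end{align*}
Take the inner product with $E$ and use \eqref{gamma}, \eqref{atp} and $\theta_1+\theta_2=1$. At $p$ this gives
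\begin{align*}
\frac{\beta_1u_{11}+\beta_2u_{22}}{m}={}&\big[\lambda_1\lambda_2-\Phi\,(\theta_1\lambda_1+\theta_2\lambda_2)\big]\\
&-\Big(2\theta_2-\frac\gamma{\beta_1}\Big)\frac{W_1^2}{\theta_1}-\Big(2\theta_1+\frac\gamma{\beta_2}\Big)\frac{W_2^2}{\theta_2}.
\end{align*}
The second line is nonpositive by \eqref{gamma}. The square bracket equals
\[
-\theta_1\lambda_1(\Phi-\lambda_2)-\theta_2\lambda_2(\Phi-\lambda_1)
=-\frac{t(1+t)s^2}{m}\,(\beta_1\lambda_1+\beta_2\lambda_2).
\]
This is negative, because $\beta_1\lambda_1+\beta_2\lambda_2=\frac12(\psi-s\psi')>0$ by \eqref{H}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: the curvature balls are inscribed}
For distinct $x,y\in\Sigma$ let
\[
k(x,y)=\frac{\ip{\nu(x)}{x-y}}{\ip{x}{x-y}},\qquad\text{and put}\quad
t=\sup_{x\ne y}\frac{k(x,y)-\lambda_1(x)}{s(x)} .
\]
By Lemma \ref{umb}, $s$ has a positive lower bound. If $y=\exp_x(rv)$ with $|v|=1$, then $y=x+rv-\frac12r^2\big(x+h(v,v)\nu\big)+O(r^3)$. So, uniformly as $r\to0$,
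\[
k(x,y)=h(v,v)+O(r)\le\lambda_1(x)+O(r).
\]
Suppose that $t>0$. Then a maximizing sequence stays away from the diagonal. As $\Sigma$ is compact and embedded, $t$ is finite and is attained at a pair $(p,q)$ with $p\ne q$. For this $t$,
\[
\ip{C(x)}{x-y}=\big(\Phi(x)-k(x,y)\big)\ip x{x-y}\ge0,
\]
with equality at $(p,q)$. Lemmas \ref{mirror} and \ref{local} now contradict each other. Hence $t\le0$, which means that
\begin{equation}\label{sharp}
Z(x,y):=\lambda_1(x)\big(1-\ip xy\big)+\ip{\nu(x)}y\ge0\qquad\text{for all }x,y\in\Sigma .
\end{equation}

\subsection*{Step 2: $W_1$ vanishes}
Fix $y$ and differentiate in $x$. By \eqref{frame},
\[
D_1Z=(D_1\lambda_1)\big(1-\ip xy\big).
\]
If $D_1\lambda_1(y)\ne0$, then near $y$ the function $Z(\cdot,y)$ is strictly monotone along the integral curve of $e_1$ through $y$. It vanishes at $y$, so it changes sign, contrary to \eqref{sharp}. Thus $D_1\lambda_1\equiv0$. By \eqref{dl} and \eqref{cod}, $D_1s\equiv0$ and $W_1\equiv0$.

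\subsection*{Step 3: the plane of rotation}
Now \eqref{frame} gives $D_2e_1=0$ and $[e_1,e_2]=-W_2e_1$, that is,
\[
D_2D_1=D_1D_2+W_2D_1 .
\]
Applied to $s$, this gives $D_1D_2s=0$, so $D_1W_2=0$ by \eqref{cod}. The vector $A=D_1e_1=W_2e_2-\lambda_1\nu-x$ is nonzero and orthogonal to $e_1$. From \eqref{frame}, and from the commutation rule applied to $e_1$, we get
\[
D_1A=-(1+\lambda_1^2+W_2^2)\,e_1,\qquad D_2A=W_2A .
\]
So all first derivatives of $e_1$ and $A$ lie in the plane $\Pi=\operatorname{span}\{e_1,A\}\subset\mathbb R^4$. This plane does not depend on the signs of the frame. It is locally constant, and hence constant on $\Sigma$.

Let $Q$ be the orthogonal projection onto $\Pi$ followed by a rotation of $\Pi$ through a right angle. Then $Q\in\mathfrak{so}(4)$ has rank $2$. For $x\in\Sigma$ we have $x\perp e_1$, so the projection of $x$ to $\Pi$ is a multiple of $A$. Therefore $Qx$ is a multiple of $e_1$, and $Qx\in T_x\Sigma$. \qed

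\end{document}
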